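\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\cS{{\mathcal S}}
\def\cJ{{\mathcal J}}
\def\sJ{{\mathsf J}}
\def\sW{{\mathsf W}}
\def\st{{\mathsf t}}
\def\sy{{\mathsf y}}

\title{\textbf{Linearization and geometric realization of the ultradiscrete periodic Toda lattices of all affine types}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The ultradiscrete periodic Toda lattice (UD-pTL) is known to act by a translation on the Jacobian of a tropical hyperelliptic curve when that curve is smooth.
We linearize the UD-pTL, and a relativistic analogue of it for every affine Cartan matrix, on the whole phase space.
For positive coupling, the phase space is an explicit family of tropical abelian varieties divided by the finite Weyl group.
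Every solution is given by tropical theta functions, and every level set is a torus divided by a reflection group.
In types $D$ and $E$ the regular level sets are Prym varieties of explicit tropical curves.
A state is encoded by the intersections of such a curve with a theta divisor, and time evolution adds a fixed divisor supported at the ends of the curve.
Types $B$, $C$, $F$ and $G$ are obtained by folding.
\end{abstract}

\section{Introduction}
The box-ball system \cite{TS90} arises from discrete soliton equations by ultradiscretization \cite{TTMS96}, and its periodic version is governed by the ultradiscrete periodic Toda lattice (UD-pTL) \cite{KT02}.
Kuniba -- Takagi -- Takenouchi linearized the periodic box-ball system by the Bethe ansatz \cite{KTT06}.
Inoue -- Takenawa attached a tropical hyperelliptic curve to the UD-pTL and proved that a generic level set is its Jacobian \cite{IT08,IT09a,IT09b}.
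Nobe then expressed time evolution as the addition of an explicit divisor and realized it through intersections of tropical curves \cite{Nobe13,Nobe14}.
Later work on generalized Toda lattices \cite{II10} and on dimer models \cite{George26} treats more general plane curves, which still belong to Lie type $A$.

Nobe \cite{Nobe14} asked for geometric realizations of ultradiscrete systems attached to other affine Lie algebras.
Over $\C$, the relativistic Toda lattices of other types are well studied.
They have integrable discrete time evolutions given by $Q$-systems \cite{Williams13}, and their spectral curves and Prym varieties are described in \cite{KM14,Brini17}.
To our knowledge, no linearization of their ultradiscretizations has been published.

In this article we give one for all affine types and all initial values.
Let $V$, $Q^\vee$ and $W_0$ be the span of the coroots, the coroot lattice and the Weyl group of a root system, and let $L>0$ be the coupling.
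We prove that the phase space is homeomorphic to $(V\times V/Q^\vee)/W_0$ and that time evolution becomes
\begin{align*}
(p,\varphi)\longmapsto\left(p,\ \varphi+\Omega_p^{-1}p\right),
\qquad
\Omega_p\nu=L\nu+\sum_{\beta>0}|\beta(p)|\,\beta(\nu)\,\beta^\vee .
\end{align*}
With a modified coefficient in place of $|\beta(p)|$, the same proof applies to the UD-pTL itself, without the smoothness assumption of \cite{IT09b,Nobe14}.
In simply laced types $\Omega_p$ is the Hessian of the five-dimensional prepotential of \cite{IMS97}, as the correspondence of \cite{Nekrasov98} would suggest.

In section \ref{sec:lattice} we define the lattices.
In section \ref{sec:free} we let the affine Weyl group act on free motions and state the main result, theorem \ref{thm:main}.
Section \ref{sec:open} solves the open lattices obtained by deleting nodes, and section \ref{sec:periodic} glues these solutions to prove the theorem.
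The geometric realization, theorem \ref{thm:prym}, is given in section \ref{sec:curve}.
Appendix \ref{sec:example} contains an example of type $G_2$.

\section{Ultradiscrete periodic Toda lattices of affine type}\label{sec:lattice}
Let $\Phi\subset V^*$ be an irreducible reduced root system of rank $r$, with simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\omega_1,\dots,\omega_r$ and highest root $\theta$.
Put $I=\{0,\dots,r\}$, $\alpha_0=-\theta$, $\omega_0=0$, $a_{ij}=\alpha_i(\alpha_j^\vee)$ and $b_{ij}=-a_{ij}$.
Define positive integers $d_i$, $d_i^\vee$ and $h$ by
\begin{align*}
d_0=d_0^\vee=1,\qquad \sum_{i\in I} d_i\alpha_i=0,\qquad\sum_{i\in I} d_i^\vee\alpha_i^\vee=0,\qquad h=\sum_{i\in I} d_i .
\end{align*}
We normalize the invariant inner product on $V$ by $(\theta^\vee,\theta^\vee)=2$.
For $x\in\R^I$ put $\bar x=\sum x_i\alpha_i^\vee\in V$, so that $x_i=d_i^\vee x_0+\omega_i(\bar x)$.

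Fix $\ell\in\R^I$ with
\begin{align*}
L:=\sum_{i\in I}d_i\ell_i>0 .
\end{align*}
We study the following equations for $T:\Z\to\R^I$:
\begin{align}
T_i(t+1)+T_i(t-1)=\max\bigl(2T_i(t),\,B_i[T](t)\bigr)\qquad(i\in I).\label{eq:toda}
\end{align}
Two cases are treated together:
\begin{align*}
\text{(R)}\quad &B_i[T](t)=\sum_{j\ne i}b_{ij}T_j(t)-\ell_i, &&\text{$\Phi$ arbitrary},\\
\text{(H)}\quad &B_i[T](t)=T_{i-1}(t+1)+T_{i+1}(t-1)-\ell_i, &&\text{$\Phi=A_r$, $I=\Z/h\Z$}.
\end{align*}
Case (R) is the ultradiscretization of the $Q$-system of the matrix $(a_{ij})$.
It also covers the twisted affine Cartan matrices.
Indeed, each of these is conjugate to an untwisted one by a positive diagonal matrix, and such a conjugation only rescales the $T_i$.
Case (H) is Hirota's bilinear form of the UD-pTL, as we recall below.

Let $\cS$ be the set of solutions of \eqref{eq:toda}, with the topology of pointwise convergence.
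It is invariant under the gauge transformations $T_i(t)\mapsto T_i(t)+d_i^\vee(a+bt)$.
The quotient is the \emph{phase space}, and time evolution is the shift of $t$ by one.
We put $[a]_+=\max(a,0)$ and
\begin{align*}
Y_i[T]=2T_i(0)-B_i[T](0).
\end{align*}
We write $T\doteq T'$ if $T(t)=T'(t)$ for $t=-1,0,1$.
This implies $Y_i[T]=Y_i[T']$.

\begin{lem}\label{lem:basic}
The equations \eqref{eq:toda} at time $t$ determine each of $T(t\pm1)$ continuously from the other and $T(t)$.
Hence $T\mapsto(T(0),T(1))$ is a homeomorphism $\cS\to\R^I\times\R^I$.
If $T$ satisfies \eqref{eq:toda} at $t=0$, then $Y_k[T]\ge L/h$ for some $k$.
\end{lem}
\begin{proof}
In case (R) the first claim is clear, and the last follows from $\sum d_iY_i=L$.
In case (H) take $t=0$ and put $u_i=T_i(1)+T_i(-1)-2T_i(0)$.
The equations read $u_i=[-Y_i]_+=[u_{i-1}+e_i]_+$, where
\begin{align*}
e_i=2T_{i-1}(0)-T_{i-1}(-1)+T_{i+1}(-1)-2T_i(0)-\ell_i,\qquad \sum_i e_i=-L<0 .
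\end{align*}
Iterating once around the cycle shows that their unique solution is
\begin{align}
u_i=\max_{0\le m\le r}\ \sum_{l=0}^{m-1}e_{i-l}.\label{eq:carrier}
\end{align}
The backward step is symmetric.
Finally, $\sum[Y_i]_+=\sum(Y_i+u_i)=L$.
\end{proof}

In case (H), fix $\mu\in\R$ and put, as in \cite{IT09a},
\begin{align*}
\sJ_i^t&=\mu+T_i(t)-T_i(t+1)-T_{i-1}(t)+T_{i-1}(t+1),\\
\sW_i^t&=\mu+\ell_i+T_i(t)+T_i(t+1)-T_{i+1}(t)-T_{i-1}(t+1).
\end{align*}
This identifies the phase space with the set of $(\sJ,\sW)$ such that $\sum\sJ_i=h\mu$ and $\sum\sW_i=h\mu+L$.
Consider the step $(\sJ,\sW)\mapsto(\bar\sJ,\bar\sW)$ from $t=-1$ to $t=0$.
We have $e_i=\sJ_i-\sW_i$ and
\begin{align*}
\bar\sJ_i=\sJ_i+u_{i-1}-u_i=\min(\sW_i,\ \sJ_i+u_{i-1}),\qquad
\bar\sW_i=\sJ_{i+1}+\sW_i-\bar\sJ_i .
\end{align*}
By \eqref{eq:carrier} this is the UD-pTL of \cite{Nobe14} with $g=r$.
The condition $L>0$ is the standing assumption $\sum\sJ_i<\sum\sW_i$ made there.

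\section{Free motions and tropical theta functions}\label{sec:free}
A \emph{free motion} is an affine map $\xi(t)=x+t\dot x$ from $\Z$ to $\R^I$.
Its \emph{momentum} is $p=\sum\dot x_i\alpha_i^\vee\in V$.
Let $\Xi$ be the space of free motions.
For $i\in I$ define $\sigma_i:\Xi\to\Xi$ by
\begin{align}
(\sigma_i\xi)_i=B_i[\xi]-\xi_i-|\alpha_i(p)|,\qquad(\sigma_i\xi)_j=\xi_j\quad(j\ne i).\label{eq:sigma}
\end{align}
These maps commute with time shifts and with gauge transformations.
Put
\begin{align*}
m_\beta(p)=|\beta(p)|\ \ \text{in case (R)},\qquad
m_{\epsilon_a-\epsilon_b}(p)=2\max\bigl(\epsilon_a(p),\epsilon_b(p)\bigr)\ \ \text{in case (H)}.
\end{align*}
Here $\epsilon_1,\dots,\epsilon_h$ are the usual coordinates of type $A_r$, with $\sum\epsilon_a=0$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$.
In both cases $m_{-\beta}=m_\beta$ and $m_{u\beta}(up)=m_\beta(p)$ for $u\in W_0$, and \eqref{eq:sigma} reads
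\begin{align}
\dot x_i\mapsto\dot x_i-\alpha_i(p),\qquad x_i\mapsto x_i-\alpha_i(\bar x)-\ell_i-m_{\alpha_i}(p).\label{eq:sigma2}
\end{align}
Define a vector $\kappa_p$ and a symmetric operator $\Omega_p$ on $V$ by
\begin{align*}
\kappa_p=\frac12\sum_{\beta>0}m_\beta(p)\beta^\vee,\qquad
\Omega_p\nu=L\nu+\sum_{\beta>0}m_\beta(p)\,\beta(\nu)\,\beta^\vee .
\end{align*}
Then $\Omega_{up}=u\Omega_pu^{-1}$ for $u\in W_0$.

We claim that $\Omega_p\ge L$.
This is clear in case (R).
In type $A_r$, for dominant $p$ and $P_a=\epsilon_a(p)$, we have
\begin{align}
(\nu,\Omega_p\nu)=\sum_{a=1}^h\varrho_a\,\epsilon_a(\nu)^2+2\sum_{k=1}^r\alpha_k(p)\,\omega_k(\nu)^2,\label{eq:ladder}
\end{align}
where $\varrho_a=L+\sum_b|P_a-P_b|$ in case (R) and $\varrho_a=L+2\sum_{b>a}(P_a-P_b)$ in case (H).
In case (R), this follows by expanding the squares and using $\sum_{a\le k<b}\epsilon_a\epsilon_b=-\omega_k^2$.
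In case (H), one adds $\sum_{a<b}(P_a+P_b)(\epsilon_a-\epsilon_b)^2=h\sum_aP_a\epsilon_a^2$.
The claim follows in case (H) as well.

We thus have a tropical abelian variety and its theta function \cite{MZ08}:
\begin{align*}
\cJ_p=V/\Omega_pQ^\vee,\qquad
\vartheta_p(z)=\max_{\nu\in Q^\vee}\Bigl[(\nu,z)-\tfrac12(\nu,\Omega_p\nu)\Bigr].
\end{align*}
Let $\lambda\in V$ be given by $\alpha_i(\lambda)=\ell_i$ for $i\ge1$.
To a free motion we attach
\begin{align*}
z=\bar x+\lambda+\kappa_p,\qquad\varphi=\Omega_p^{-1}z,\qquad
H=x_0+\tfrac12(\varphi,\Omega_p\varphi),\qquad H'=\dot x_0+(\varphi,p).
\end{align*}
The map $\xi\mapsto(p,\varphi,H,H')$ is a homeomorphism $\Xi\to V\times V\times\R^2$.
Gauge transformations fix $(p,\varphi)$ and translate $(H,H')$.

\begin{prp}\label{prp:action}
Each $\sigma_i$ preserves $H$ and $H'$.
For $i\ge1$ it sends $(p,\varphi)$ to $(s_ip,s_i\varphi)$, and $\sigma_0$ sends $(p,\varphi)$ to $(s_\theta p,\,s_\theta\varphi+\theta^\vee)$.
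Hence the $\sigma_i$ generate an action of the affine Weyl group $W=Q^\vee\rtimes W_0$ on $\Xi$.
\end{prp}
\begin{proof}
For $i\ge1$ we have $\kappa_{s_ip}=s_i\kappa_p+m_{\alpha_i}(p)\alpha_i^\vee$.
So $\sigma_i$ sends $z$ to $s_iz$, and it fixes $x_0$ and $\dot x_0$.

For $i=0$, let $\Phi_\theta$ be the set of positive roots with $\beta(\theta^\vee)\ne0$.
The reflection $s_\theta$ fixes the other positive roots, $-s_\theta$ permutes $\Phi_\theta$, and $\beta(\theta^\vee)=1$ on $\Phi_\theta\setminus\{\theta\}$.
With $\eta=\sum_{\beta\in\Phi_\theta}m_\beta(p)\beta^\vee$ this gives
\begin{align*}
s_\theta\kappa_{s_\theta p}=\kappa_p-\eta,\qquad
\Omega_p\theta^\vee=(L+m_\theta(p))\theta^\vee+\eta,\qquad\theta(\eta)=2\theta(\kappa_p).
\end{align*}
By \eqref{eq:sigma2}, $\sigma_0$ sends $\bar x+\lambda$ to $s_\theta(\bar x+\lambda)+(L+m_\theta(p))\theta^\vee$.
Hence it sends $z$ to $s_\theta(z-\Omega_p\theta^\vee)$ and $\varphi$ to $s_\theta(\varphi-\theta^\vee)$.
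The quantity $\frac12(\varphi,\Omega_p\varphi)$ changes by
\begin{align*}
-\theta(z)+\tfrac12\theta(\Omega_p\theta^\vee)=-\theta(\bar x+\lambda)+L+m_\theta(p),
\end{align*}
which is opposite to the change of $x_0$.
Likewise $(\varphi,p)$ changes by $-\theta(p)$ and $\dot x_0$ by $\theta(p)$.
\end{proof}

We record one consequence.
Let $J\subseteq I$, and let $x$ be a constant free motion.
Then
\begin{align}
\alpha_j(\bar x)+\ell_j\ge0\ \ (j\in J)\quad\Longrightarrow\quad (wx)_i\le x_i\ \ (w\in W_J,\ i\in I),\label{eq:dom}
\end{align}
where $W_J=\langle\sigma_j\mid j\in J\rangle$.
Indeed, along a reduced word each $\sigma_j$ is applied to a point on the nonnegative side of its mirror, so it does not increase $x_j$.

Now define $\Theta\xi:\Z\to\R^I$ by
\begin{align*}
(\Theta\xi)_i(t)=\max_{w\in W}\,(w\xi)_i(t).
\end{align*}
Write $w\varphi=u(\varphi-\nu)$ with $u\in W_0$ and $\nu\in Q^\vee$, and put $z_t=z+tp$.
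Proposition \ref{prp:action} and the relation $x_i=d_i^\vee x_0+\omega_i(\bar x)$ give
\begin{multline}
(\Theta\xi)_i(t)=d_i^\vee\xi_0(t)-\omega_i(\lambda)\\
+\max_{u\in W_0,\ \nu\in Q^\vee}\Bigl\{d_i^\vee\Bigl[(\nu,z_t)-\tfrac12(\nu,\Omega_p\nu)\Bigr]+\omega_i\bigl(u(z_t-\Omega_p\nu)-\kappa_{up}\bigr)\Bigr\}.\label{eq:theta}
\end{multline}
In particular $(\Theta\xi)_0(t)=\xi_0(t)+\vartheta_p(z+tp)$.
Since $\Omega_p\ge L$, the maximum is attained and is continuous in $\xi$.

\begin{thm}\label{thm:main}
In both cases {\rm(R)} and {\rm(H)}, $\Theta$ induces a homeomorphism $\Xi/W\to\cS$ that commutes with time evolution.
Consequently:
\begin{enumerate}
\item[\rm(a)] The solutions of \eqref{eq:toda} are exactly the functions \eqref{eq:theta}.
\item[\rm(b)] The phase space is homeomorphic to $(V\times V/Q^\vee)/W_0$, and time evolution is $(p,\varphi)\mapsto(p,\varphi+\Omega_p^{-1}p)$.
\item[\rm(c)] The dominant representative of $p$ is conserved and takes every dominant value.
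Its level set is $\cJ_p/{\rm Stab}_{W_0}(p)$, on which time evolution is induced by $z\mapsto z+p$.
\end{enumerate}
\end{thm}

Thus all orbits in the phase space are bounded and quasi-periodic.
For regular $p$ the level set is the torus $\cJ_p$, and the fundamental period is the order of $\Omega_p^{-1}p$ in $V/Q^\vee$.
Statements (a)--(c) follow from the first assertion and proposition \ref{prp:action}.
We prove the first assertion in the next two sections.

\section{Open lattices}\label{sec:open}
Let $J\subsetneq I$.
Then $W_J$ is finite and the Dynkin diagram of $J$ is a forest.
Let $\cS_J$ be the set of $T$ that satisfy \eqref{eq:toda} for $i\in J$, and $T_i(t+1)+T_i(t-1)=2T_i(t)$ for $i\notin J$.
These equations at time $t$ determine each of $T(t\pm1)$ continuously from the other and $T(t)$; in case (H) one solves them node by node along each component of $J$.
Put $\Theta^J\xi=\max_{w\in W_J}w\xi$, where the maximum is taken for each node and each time.

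\begin{prp}\label{prp:open}
\begin{enumerate}
\item[\rm(a)] $\Theta^J$ induces a homeomorphism $\Xi/W_J\to\cS_J$.
\item[\rm(b)] If $k\in J$ and $Y_k[\Theta^J\xi]>0$, then $\Theta^J\xi\doteq\Theta^{J\setminus k}(w\xi)$ for some $w\in W_J$.
\item[\rm(c)] If $k\in J$ and $Y_k[\Theta^{J\setminus k}\xi]>0$, then $\Theta^J\xi\doteq\Theta^{J\setminus k}\xi$.
\end{enumerate}
\end{prp}

Part (a) is an ultradiscrete counterpart of Kostant's solution of the open Toda lattice \cite{Kostant79}.
Parts (b) and (c) allow us to remove or insert a node at which $Y_k>0$.

\subsection{A normal form}
In case (H), choose $i_0\notin J$, put $t_{i_0+j}=j$ for $0\le j\le r$, and replace $T_i(t)$ by $T_i(t-t_i)$.
This removes the time shifts between nodes of $J$.
In case (R) put $t_i=0$.
The nodes outside $J$ and the $\ell_i$ contribute affine functions of $t$ to the $B_i$.
As $(a_{ij})_{i,j\in J}$ is invertible, we can remove these by subtracting affine functions from the $T_i$, $i\in J$.
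We make the same substitutions in $\xi$.
They depend continuously on the components outside $J$, and they bring \eqref{eq:toda} and \eqref{eq:sigma} to the same form with
\begin{align*}
B_i[T]=\sum_{j\in J\setminus i}b_{ij}T_j\qquad(i\in J).
\end{align*}

In this normal form we use the finite root system $\Phi_J$ with Cartan matrix $(a_{ij})_{i,j\in J}$, its simple reflections $s_i$, its fundamental weights $\varpi_i$, and the span $V_J$ of its coroots.
Write $\xi_i(t)=\varpi_i(x+tp)$ with $x,p\in V_J$, and put $z=x+\frac12\sum_{\beta\in\Phi_J^+}|\beta(p)|\beta^\vee$.
As in proposition \ref{prp:action}, $W_J$ acts linearly on $(p,z)$.
Hence
\begin{align*}
(w^{-1}\xi)_i(t)=f_t(w\varpi_i),\qquad
f_t(\gamma):=\gamma(z+tp)-\frac12\sum_{\beta\in\Phi_J^+}|\beta(p)|\,|\gamma(\beta^\vee)| .
\end{align*}
So $(\Theta^J\xi)_i(t)$ is the maximum of $f_t$ on $W_J\varpi_i$, and \eqref{eq:sigma} says that
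\begin{align}
f_t(w\varpi_i)+f_t(ws_i\varpi_i)+|(w\alpha_i)(p)|=\sum_{j\in J\setminus i}b_{ij}f_t(w\varpi_j).\label{eq:rec}
\end{align}

\subsection{Simultaneous maximizers}
Call $\tau:J\to\Z$ a \emph{height function} if $|\tau_i-\tau_j|=1$ for adjacent nodes $i,j$.

\begin{lem}\label{lem:flag}
For every height function $\tau$ there is $w\in W_J$ such that, for all $i\in J$, the weight $w\varpi_i$ maximizes $f_{\tau_i}$ on $W_J\varpi_i$.
\end{lem}

We prove this by realizing the $f_{\tau_i}$ as ultradiscrete limits of the Pl\"ucker coordinates of one flag.
The relation \eqref{eq:QQ} below is a special case of the $QQ$-system, whose expression by minors is studied in \cite{KZ21}.
The last step is in the spirit of Gelfand -- Serganova \cite{GS87}.

\begin{proof}
The assertion is a closed condition on $(p,z)$, so we may assume that $p$ is regular.
Number $J$ as $1,\dots,n$ so that $\tau$ is nondecreasing.
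Let $G$ be the simply connected complex group of type $\Phi_J$, with Borel subgroup $B_+$ and opposite unipotent subgroup $N_-$.
Let $v_i$ be a highest weight vector of weight $\varpi_i$, and let $\bar w$ be the standard lift of $w$ to $G$.
The minor $\Delta_{w\varpi_i,w'\varpi_i}(g)$ is the coefficient of $\bar wv_i$ in $g\bar w'v_i$.
When $ws_i$ is longer than $w$, Fomin -- Zelevinsky \cite[Theorem 1.17]{FZ99} proved that
\begin{align}
\Delta_{w\varpi_i,\varpi_i}\Delta_{ws_i\varpi_i,s_i\varpi_i}-\Delta_{ws_i\varpi_i,\varpi_i}\Delta_{w\varpi_i,s_i\varpi_i}=\prod_{j\ne i}\Delta_{w\varpi_j,\varpi_j}^{\,b_{ij}}.\label{eq:FZ}
\end{align}
Let $\sy_i\in N_-$ be the exponential of the $i$-th lowering operator.
Then $\sy_iv_i=v_i+\bar s_iv_i$, and $\sy_iv_j=v_j$ for $j\ne i$.

For $\varepsilon>0$ put $\st=\exp(p/\varepsilon)$.
No root takes the value $1$ on $\st$.
Solving successively along the descending central series of $N_-$, we therefore find $g\in N_-$ with
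\begin{align*}
\st g\st^{-1}=g\,\sy_1\cdots\sy_n .
\end{align*}
The element $g_i=g\,\sy_1\cdots\sy_{i-1}$ satisfies
\begin{align*}
g_iv_j=gv_j\ \ (j\ge i),\qquad g_iv_j=\st g\st^{-1}v_j\ \ (j<i),\qquad g_i\bar s_iv_i=(\st g\st^{-1}-g)v_i .
\end{align*}
Put $D_{w\varpi_i}=\Delta_{w\varpi_i,\varpi_i}(g)$.
Evaluating \eqref{eq:FZ} at $g_i$ gives
\begin{align}
D_{w\varpi_i}D_{ws_i\varpi_i}\,\st^{-\varpi_i}\bigl(\st^{ws_i\varpi_i}-\st^{w\varpi_i}\bigr)
=\prod_{j\ne i}D_{w\varpi_j}^{\,b_{ij}}\prod_{j<i}\st^{\,b_{ij}(w\varpi_j-\varpi_j)}.\label{eq:QQ}
\end{align}
We have $D_{\varpi_i}=1$.
By induction on the length of $w$, all $D_\gamma$ are nonzero and the limits $\delta(\gamma)=\lim_{\varepsilon\to0}2\varepsilon\log|D_\gamma|$ exist.
Since $w\varpi_i+ws_i\varpi_i=\sum_{j\ne i}b_{ij}w\varpi_j$, the limit of \eqref{eq:QQ} is
\begin{align*}
\delta(w\varpi_i)+\delta(ws_i\varpi_i)+|(w\alpha_i)(p)|
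=\sum_{j\ne i}b_{ij}\bigl[\delta(w\varpi_j)+(\tau_i-\tau_j)(w\varpi_j)(p)\bigr]+K_i,
\end{align*}
where $K_i$ does not depend on $w$.

By \eqref{eq:rec}, the function $w\varpi_i\mapsto f_{\tau_i}(w\varpi_i)$ satisfies this recursion with $K_i=0$.
So does $w\varpi_i\mapsto\delta(w\varpi_i)+c_i+(w\varpi_i)(y)$, for any $y\in V_J$, if $\sum_ja_{ij}c_j=-K_i$.
Choose $y$ so that the two functions agree for $w=1$.
By induction on length they agree everywhere.
Hence $g_\varepsilon=\exp(y/2\varepsilon)\,g$ satisfies
\begin{align}
\lim_{\varepsilon\to0}2\varepsilon\log|\Delta_{\gamma,\varpi_i}(g_\varepsilon)|=f_{\tau_i}(\gamma)-c_i\qquad(\gamma\in W_J\varpi_i).\label{eq:limit}
\end{align}

Fix norms on the fundamental representations.
The function
\begin{align*}
g'\longmapsto\max_{w}\min_i\ |\Delta_{w\varpi_i,\varpi_i}(g')|\big/\|g'v_i\|
\end{align*}
is continuous on the compact space $G/B_+$.
It is positive because the sets $\bar wN_-B_+$ cover $G$.
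Hence there is $c>0$ such that for each $\varepsilon$ some $w$ satisfies $|\Delta_{w\varpi_i,\varpi_i}(g_\varepsilon)|\ge c\,|\Delta_{\gamma,\varpi_i}(g_\varepsilon)|$ for all $i$ and all $\gamma\in W_J\varpi_i$.
One $w$ occurs along a sequence $\varepsilon\to0$, and \eqref{eq:limit} completes the proof.
\end{proof}

\subsection{Proof of proposition \ref{prp:open}}
We prove (a) and (b) in the normal form, and put $T=\Theta^J\xi$.
Call $\xi$ \emph{generic} if each $f_t$, $t\in\Z$, has a unique maximizer on each orbit $W_J\varpi_i$.
Generic $\xi$ are dense.

(a) We first show that $T\in\cS_J$.
By continuity we may take $\xi$ generic.
Fix $i$ and $t$.
Since $J$ is a forest, there are height functions $\tau^\pm$ that agree away from $i$ and have $\tau_i^\pm=t\pm1$.
Let $w^\pm$ be given by lemma \ref{lem:flag}, and put $w=w^-$.
Uniqueness of the maximizers gives $w^+\varpi_j=w\varpi_j$ for $j\ne i$, so $w^+\in\{w,ws_i\}$.

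Put $M(s)=\max\bigl(f_s(w\varpi_i),f_s(ws_i\varpi_i)\bigr)$.
Then $T_i(t\pm1)=M(t\pm1)$, and $T_j(t)=f_t(w\varpi_j)$ for the neighbours $j$ of $i$.
The slopes of the two affine functions in $M$ differ by $(w\alpha_i)(p)$.
So \eqref{eq:rec} gives
\begin{align*}
T_i(t+1)+T_i(t-1)=\max\bigl(2M(t),B_i[T](t)\bigr).
\end{align*}
As $T_i$ is convex, $2M(t)\le2T_i(t)\le T_i(t+1)+T_i(t-1)$.
This proves \eqref{eq:toda}.

For injectivity, choose $\xi$ in its orbit so that $z+tp$ is dominant for all large $t$.
Then $p$ is dominant.
Let $\gamma\in W_J\varpi_i$.
Either $\gamma(p)<\varpi_i(p)$, or $\gamma=u\varpi_i$ for some $u$ fixing $p$.
In the second case the sums over $\beta$ in $f_t(\gamma)$ and $f_t(\varpi_i)$ are equal.
In both cases $f_t(\gamma)\le f_t(\varpi_i)$ for large $t$.
Hence $T(t)=\xi(t)$ for large $t$, and $T$ determines the orbit of $\xi$.

We now have a continuous injection $(V_J\times V_J)/W_J\to\R^J\times\R^J$, given by $\xi\mapsto(T(0),T(1))$.
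Its source is $(V_J\otimes\C)/W_J$, which is homeomorphic to $\C^{|J|}$ by Chevalley's theorem.
By invariance of domain the map is open.
It is positively homogeneous and vanishes only at the origin, so it is proper and its image is closed.
It is therefore a homeomorphism.

(b) The hypothesis is an open condition and $W_J$ is finite, so we may take $\xi$ generic.
In the normal form the hypothesis gives $T_k(t_k+1)+T_k(t_k-1)=2T_k(t_k)$.
Hence the maximizer $w\varpi_k$ of $f_{t_k}$ also maximizes $f_{t_k\pm1}$.

Let $j\in J$ and $s\in\{t_j-1,t_j,t_j+1\}$.
If $j$ is at distance $n<\infty$ from $k$ in $J$, then $|s-t_k|\le n+1$.
So some $s'\in\{t_k-1,t_k,t_k+1\}$ has $|s-s'|\le n$ and $s-s'\equiv n$ modulo $2$.
If $j$ lies in another component, take $s'=t_k$.
In both cases there is a height function with $\tau_k=s'$ and $\tau_j=s$.
By lemma \ref{lem:flag}, the maximizer of $f_s$ on $W_J\varpi_j$ lies in $wW_{J\setminus k}\varpi_j$.
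In the original variables this says that $T\doteq\Theta^{J\setminus k}(w^{-1}\xi)$.

(c) The function $T'=\Theta^{J\setminus k}\xi$ satisfies the equations of $\cS_J$ at $t=0$.
So $T'\doteq T''$ for some $T''\in\cS_J$.
By (a) and (b) we can write $T''=\Theta^J\zeta\doteq\Theta^{J\setminus k}\zeta$.
Then $\Theta^{J\setminus k}\zeta=T'$, and (a) for $J\setminus k$ gives $\zeta\in W_{J\setminus k}\,\xi$.
Hence $\Theta^J\xi=T''\doteq T'$.
\qed

\section{Linearization of the periodic lattices}\label{sec:periodic}
A \emph{chart} is a pair $(k,\zeta)\in I\times\Xi$ such that $U=\Theta^{I\setminus k}\zeta$ has $Y_k[U]>0$.
We call $U$ its \emph{value}.
The value of a chart satisfies all the equations \eqref{eq:toda} at $t=0$.

\begin{lem}\label{lem:exchange}
Let $(k,\zeta)$ be a chart with value $U$, and suppose that $Y_l[U]>0$.
Then there is a chart $(l,u\zeta)$, $u\in W$, whose value $U'$ satisfies $U'\doteq U$.
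\end{lem}
\begin{proof}
We may assume that $l\ne k$.
By proposition \ref{prp:open} (b) and then (c), there is $u$ with $U\doteq\Theta^{I\setminus\{k,l\}}(u\zeta)\doteq\Theta^{I\setminus l}(u\zeta)$.
\end{proof}

The next lemma shows that a chart, which maximizes over a finite subgroup, already computes the maximum over all of $W$.
For the UD-pTL, the idea of cutting at a node with $u_k=0$ and enlarging the system is due to Inoue -- Takenawa \cite{IT09b}.
Here we enlarge all the $\ell_i$ and change the cut along the way.

\begin{lem}\label{lem:global}
For every $\xi\in\Xi$ there is a chart of the form $(k,w\xi)$ with $w\in W$.
The value $U$ of every such chart satisfies $U\doteq\Theta\xi$.
\end{lem}
\begin{proof}
Fix $\xi$, and for $s\ge0$ replace each $\ell_i$ by $\ell_i+s$.
Then $L$ becomes $L_s=L+sh$.
Let $U_{k,w}^s$ be $\Theta^{I\setminus k}(w\xi)$ computed with these parameters; it depends only on the coset $W_{I\setminus k}w$.
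Call $(k,w)$ \emph{$s$-admissible} if $(k,w\xi)$ is a chart for these parameters.
By \eqref{eq:sigma2}, the deformation adds $s\cdot w(0)$ to $w\xi$, where $w(0)$ is the image of the zero motion for the parameters $\ell_i=1$.
By \eqref{eq:dom}, every component of $U_{k,w}^s$ is therefore continuous and nonincreasing in $s$.

\smallskip
\emph{Step 1. Only finitely many cosets $W_{I\setminus k}w$ are admissible for some $s\ge0$, and for large $s$ only the trivial cosets are.}
In this step the implied constants depend on $\xi$ and $\ell$, but not on $s$ or $w$.
Let $(k,w)$ be $s$-admissible, put $J=I\setminus k$, and write $(w\xi)(t)=x'+t\dot x'$.
The momentum stays in the finite set $W_0p$.
So \eqref{eq:sigma2} gives
\begin{align*}
(uw\xi)(t)=ux'+t\dot x'+O(1)\qquad(u\in W_J,\ |t|\le1),
\end{align*}
where $ux'$ is the image of the constant motion $x'$.
Choose $u\in W_J$ so that $x''=ux'$ has $\alpha_j(\bar x'')+\ell_j+s\ge0$ for all $j\in J$.
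By \eqref{eq:dom}, $U^s_{k,w}(t)=x''+t\dot x'+O(1)$ for $|t|\le1$.
Admissibility then gives $\alpha_k(\bar x'')+\ell_k+s\ge-O(1)$.

Let $\mathcal A=\{\varphi\in V\mid \alpha_i(\varphi)\ge0\ (i\ge1),\ \theta(\varphi)\le1\}$ be the fundamental alcove.
We have shown that the coordinate $z$ of $uw\xi$ is within $O(1)$ of $L_s\mathcal A$.
The deformed operators $\Omega$ satisfy $\Omega\ge L_s$ and $\Omega=L_s+O(1)$.
Hence the coordinate $\varphi$ of $uw\xi$ is within $O(1/L_s)$ of $\mathcal A$.
By proposition \ref{prp:action} this coordinate is $uw\varphi_s$, where
\begin{align*}
\varphi_s=(\Omega_p+sh)^{-1}(z+s\rho^\vee),\qquad \alpha_i(\rho^\vee)=1\quad(i\ge1),
\end{align*}
is the deformed coordinate of $\xi$.
The path $\varphi_s$ is bounded and tends to $\rho^\vee/h$, an interior point of $\mathcal A$.
The group $W$ acts properly on $V$ with fundamental domain $\mathcal A$.
So $uw$ lies in a finite set independent of $s$, and $uw=1$ for large $s$.

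Conversely, for large $s$ all $Y_i[\xi]$ are positive.
Repeated use of proposition \ref{prp:open} (c), starting from $\Theta^\emptyset\xi=\xi$, gives $U^s_{k,1}\doteq\xi$.
Thus $(k,1)$ is $s$-admissible for large $s$.

\smallskip
\emph{Step 2. Existence.}
Let $A\subseteq[0,\infty)$ be the set of $s$ for which an admissible pair exists.
It is open in $[0,\infty)$ and nonempty.
By lemmas \ref{lem:basic} and \ref{lem:exchange}, it is the union of the closed sets on which $Y_k[U^s_{k,w}]\ge L/h$.
By step 1 this union is finite.
Hence $A=[0,\infty)$, and in particular $0\in A$.

\smallskip
\emph{Step 3. Maximality.}
Let $U$ be the value of a chart $(k,w\xi)$ at $s=0$.
Suppose that $U_i(t)<\xi_i(t)$ for some $i$ and some $|t|\le1$.
Let $A'$ be the set of $s$ for which some $s$-admissible pair $(l,w')$ has $(U^s_{l,w'})_i(t)\le U_i(t)$.
This set contains $0$, and it is closed by the argument of step 2.
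Admissibility is an open condition and $U^s_{l,w'}$ is nonincreasing, so $A'$ contains a right neighbourhood of each of its points.
Hence $A'=[0,\infty)$.
This contradicts step 1, by which $U^s_{l,w'}\doteq\xi$ for every admissible pair when $s$ is large.

Thus $U\ge\xi$ for $|t|\le1$.
We may apply this with $\xi$ replaced by any element of its orbit, and obtain $U\ge\Theta\xi$ for $|t|\le1$.
The opposite inequality is trivial.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By lemma \ref{lem:global}, $\Theta\xi$ satisfies \eqref{eq:toda} at $t=0$.
Since $\Theta$ commutes with time shifts, $\Theta\xi\in\cS$.

Let $T\in\cS$, and choose $k$ with $Y_k[T]>0$ by lemma \ref{lem:basic}.
Then $T$ satisfies the equations of $\cS_{I\setminus k}$ at $t=0$.
By proposition \ref{prp:open} (a), $T\doteq\Theta^{I\setminus k}\zeta$ for a free motion $\zeta$ that is unique modulo $W_{I\setminus k}$.
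The pair $(k,\zeta)$ is a chart.
So $T\doteq\Theta\zeta$ by lemma \ref{lem:global}, and $T=\Theta\zeta$ by lemma \ref{lem:basic}.

Suppose that also $T=\Theta\xi$.
Lemmas \ref{lem:global} and \ref{lem:exchange} give a chart $(k,w\xi)$ with the same $k$ whose value $U$ satisfies $U\doteq T$.
Hence $w\xi\in W_{I\setminus k}\zeta$, and $\Xi/W\to\cS$ is bijective.
By proposition \ref{prp:open} (a), the class of $\zeta$ depends continuously on $T$ on the open set where $Y_k[T]>0$.
So the inverse map is continuous.
\end{proof}

\section{A geometric realization}\label{sec:curve}
In this section $p$ is regular and dominant.
For a metric graph $\Gamma$, let $\langle\,,\rangle$ be the pairing of $1$-chains that integrates the product of their coefficients with respect to length.
Put ${\rm Jac}(\Gamma)=H_1(\Gamma,\R)/H_1(\Gamma,\Z)$.
The tropical Abel--Jacobi theorem \cite{MZ08} identifies ${\rm Pic}^0(\Gamma)$ with ${\rm Jac}(\Gamma)$: the class $[\partial\gamma]$ of the boundary of an integral chain $\gamma$ is the orthogonal projection of $\gamma$ to $H_1(\Gamma,\R)$.
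The divisor ${\rm div}f$ of a piecewise linear function $f$ records the sum of the outgoing slopes at each point.

\subsection{Type $A$}
Consider a ladder with rungs of lengths $\varrho_1,\dots,\varrho_h$, in which the $k$-th and $(k+1)$-th rungs are at distance $\alpha_k(p)$ along both rails.
A vector $\nu\in Q^\vee$ defines the cycle with coefficient $\epsilon_a(\nu)$ on the $a$-th rung.
By \eqref{eq:ladder}, $\cJ_p$ is the Jacobian of the ladder.
Moreover, $(p,\nu)=\sum_k\alpha_k(p)\omega_k(\nu)$ is the pairing of this cycle with one rail.
So time evolution adds the difference of the two ends of a rail.

In case (H) this ladder is the spectral curve of \cite{IT08,Nobe14}, as we now check.
The conserved quantity $C_{h-n}$ used there is the least sum of $n$ pairwise non-adjacent terms of the cyclic sequence $\sJ_1,\sW_1,\sJ_2,\sW_2,\dots$ (see \cite{Takagi14}).
For each momentum there is a free motion $\xi$ with all $Y_i[\xi]>0$, and then $\Theta\xi\doteq\xi$ by proposition \ref{prp:open} (c) and lemma \ref{lem:global}.
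Its state at $t=-1$ has $\sW_a>\sJ_a=\mu-P_a$, so that
\begin{align*}
C_{h-n}=\sum_{a\le n}(\mu-P_a).
\end{align*}
This identity extends to the whole level set when the translation by $\Omega_p^{-1}p$ has dense orbits.
Such $p$ are dense, because $p\mapsto\Omega_p^{-1}p$ is rational on the dominant chamber and its differential tends to $L^{-1}$ at $0$.
By continuity the identity holds on the whole phase space.
It shows that the vertical edges of the spectral curve lie at $X=\mu-P_a$ and have lengths $\varrho_a$, and that smoothness of the curve means regularity of $p$.

\subsection{Types $D$ and $E$}
We identify roots with coroots and write $Q=Q^\vee$.
Let $*$ be the branch node of the finite Dynkin diagram.
On each of its three arms, number the nodes $1,\dots,m$ outwards.
For $\nu\in V$ write $\nu_j=\omega_j(\nu)$ along the arm, with $\nu_0=\nu_*=\omega_*(\nu)$ and $\nu_{m+1}=0$.
Put
\begin{align*}
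v=L+2p_*,\qquad y_j=\sum_{k=1}^jk\,\alpha_k(p)=(j+1)p_j-jp_{j+1}-p_* .
\end{align*}
Let $\bar y$ be the largest $y_j$ on the three arms.
For $0\le y\le\bar y$, let $W(y)$ be generated by the $s_j$, $j\ne*$, with $y_j\le y$.
Let $\pi_y$ be the orthogonal projection onto the fixed space of $W(y)$.
It interpolates the coordinates at these nodes linearly along each arm and keeps the others.

Put $q(y)=\pi_y(p+y\alpha_*)$.
For $y_{k-1}\le y<y_k$ we have $\alpha_k(q(y))=(y_k-y)/k$, and $\alpha_j(q(y))=\alpha_j(p)$ for $j>k$.
It follows that $q$ is continuous.
Also $\alpha_*(q(y))$ has derivative $|\pi_y\alpha_*|^2\ge0$.
Hence $q(y)$ is dominant, with stabilizer $W(y)$.

Let $\Gamma\subset V\times\R$ be the union of the $W_0$-translates of the following pieces:
\begin{itemize}
\item the \emph{rung} $\{p\}\times[-v/2,v/2]$, of length $v$;
\item two \emph{bars} $[p,s_*p]\times\{\pm v/2\}$, each of length $\alpha_*(p)$;
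\item two \emph{tails} $\{(q(y),\pm(v/2+y))\mid0\le y\le\bar y\}$, with length element $dy/|W(y)|$.
\end{itemize}
This is a connected metric graph, because every simple reflection fixes a point of the connected union of these pieces.
We denote the end of the upper tail by $\infty$.
The curve $\Gamma$ is modelled on the complex spectral curves of \cite{KM14,Brini17}, but we use no result about them.
In analogy with \cite{Donagi93}, we define
\begin{align*}
{\rm Prym}(\Gamma)=H_1(\Gamma,V)^{W_0}\big/H_1(\Gamma,Q)^{W_0}\ \subset\ {\rm Jac}(\Gamma)\otimes Q .
\end{align*}

\begin{lem}\label{lem:cycles}
For each $\nu\in V$ there is a unique $c_\nu\in H_1(\Gamma,V)^{W_0}$ with coefficient $\nu$ on the upward rung.
It lies in $H_1(\Gamma,Q)$ if and only if $\nu\in Q$, and $\langle c_\nu,c_\nu\rangle=|W_0|\,(\nu,\Omega_p\nu)$.
\end{lem}
\begin{proof}
The reflection $s_*$ reverses the upper bar.
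So the coefficient of an invariant cycle on this bar, oriented away from $p$, is $a\alpha_*$ for some $a\in\R$.
By the cycle condition, the coefficient on the upper tail is $\sum_{u\in W(y)}u(\nu-a\alpha_*)=|W(y)|\,\pi_y(\nu-a\alpha_*)$.
The cycle condition at $\infty$ is $\pi_{\bar y}(\nu-a\alpha_*)=0$, that is, $a=\nu_*$.
The lower half is treated in the same way.
This proves existence, uniqueness and the integrality statement.

Put $\nu^\circ=\nu-\nu_*\alpha_*$.
For $y_{k-1}<y<y_k$, an arm contributes $\nu_k^2/k+\sum_{j\ge k}(\nu_j-\nu_{j+1})^2$ to $|\pi_y\nu^\circ|^2$.
For $y>y_m$ it contributes nothing.
Hence
\begin{align}
\frac{\langle c_\nu,c_\nu\rangle}{|W_0|}
&=v|\nu|^2+2\alpha_*(p)\nu_*^2+2\int_0^{\bar y}|\pi_y\nu^\circ|^2\,dy\nonumber\\
&=v|\nu|^2+2\sum_{i=1}^r\alpha_i(p)\,\omega_i(\nu)^2+2\sum_{\rm arms}\sum_{j=1}^my_j(\nu_j-\nu_{j+1})^2.\label{eq:prymform}
\end{align}
Subtract $L|\nu|^2$.
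In the basis of simple roots, the resulting form has entries
\begin{align*}
M_{**}&=8p_*-2\sum_{\rm arms}p_1,\\
M_{jj}&=8p_j+2(j-1)p_{j-1}-2(j+1)p_{j+1}&&(1\le j\le m),\\
M_{j,j+1}&=-2(j+1)p_j+2jp_{j+1}&&(0\le j<m),
\end{align*}
and its entries at distinct non-adjacent nodes vanish.

We must compare this with $C(p,\nu,\nu)$, where $C(u,u',u'')=\sum_{\beta>0}\beta(u)\beta(u')\beta(u'')$.
Put $C_{ijk}=C(\alpha_i,\alpha_j,\alpha_k)$.
Since $s_i$ permutes the positive roots other than $\alpha_i$, we have $C_{iii}=8$, and $C(\alpha_i,u,u')=0$ whenever $u,u'\perp\alpha_i$.
So $C_{ijk}=0$ if $\alpha_j,\alpha_k\perp\alpha_i$.
If $i,k,j$ is a path, then $C(\alpha_i,\alpha_j,2\alpha_k+\alpha_i)=0$ and $C_{iij}=0$, so again $C_{ijk}=0$.
For neighbours $j,j'$ of $i$, expanding $C(\alpha_i,2\alpha_j+\alpha_i,2\alpha_{j'}+\alpha_i)=0$ gives
\begin{align*}
C_{iij}+C_{ijj}=-2,\qquad C_{iij}+C_{iij'}=-4\quad(j\ne j').
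\end{align*}
At the branch node these force $C_{**j}=-2$ for all three neighbours.
Along each arm they then give $C_{j,j,j+1}=-2(j+1)$ and $C_{j,j+1,j+1}=2j$.
Therefore $C(p,\alpha_i,\alpha_j)=M_{ij}$ for all $i,j$.
\end{proof}

Fix a base point on the universal cover $\tilde\Gamma$.
For $i=1,\dots,r$ define $a_i:\tilde\Gamma\to V$ by
\begin{align*}
(\nu,a_i(P))=\int^P\omega_i(c_\nu)\qquad(\nu\in V),
\end{align*}
and put
\begin{align*}
D_i(z)={\rm div}\,\vartheta_p\bigl(z+a_i(\cdot)\bigr).
\end{align*}
This is the intersection divisor of the translated curve $z+a_i$ with the tropical theta divisor, which is the corner locus of $\vartheta_p$.
It takes the place of the eigenvector map of \cite{Nobe14}.

\begin{thm}\label{thm:prym}
Let $\Phi$ be of type $D$ or $E$, and let $p$ be regular and dominant.
Each $D_i(z)$ is an effective divisor on $\Gamma$ and depends only on the state $z\in\cJ_p$.
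The map
\begin{align*}
z\longmapsto\sum_{i=1}^r\,[D_i(z)-D_i(0)]\otimes\alpha_i
\end{align*}
is an isomorphism from the level set $\cJ_p$ onto ${\rm Prym}(\Gamma)$.
Along every solution in this level set, the divisors $D_i^t=D_i(z+tp)$ satisfy the linear equivalence
\begin{align*}
D_i^{t+1}\sim D_i^t+E_i,\qquad E_i=\sum_{w\in W_0}\omega_i(w\alpha_*)\cdot(w\infty).
\end{align*}
\end{thm}
\begin{proof}
Let $c\in H_1(\Gamma,\Z)$.
The invariant cycle $\sum_wwc\otimes w\omega_i$ equals $c_{\nu'}$, where $\nu'=\sum_wn_w\,w\omega_i$ and $n_w$ is the coefficient of $wc$ on the rung.
The translates of the rung form a cut of $\Gamma$, so $\sum n_w=0$.
Hence $\nu'=\sum_w n_w(w\omega_i-\omega_i)\in Q$.
By lemma \ref{lem:cycles},
\begin{align}
\int_c\omega_i(c_\nu)=\frac{\langle c_{\nu'},c_\nu\rangle}{|W_0|}=(\nu,\Omega_p\nu').\label{eq:period}
\end{align}
So $a_i$ changes by $\Omega_p\nu'$ along $c$.

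For $\nu\in Q$, the function $(\nu,a_i)$ has integral slopes, and its divisor is zero because $c_\nu$ is a cycle.
The function $\vartheta_p(z+a_i)$ is a maximum of such functions plus constants, so $D_i(z)$ is effective.
The identity
\begin{align*}
\vartheta_p(z+\Omega_p\nu')=\vartheta_p(z)+(\nu',z)+\tfrac12(\nu',\Omega_p\nu')\qquad(\nu'\in Q)
\end{align*}
shows that $D_i(z)$ descends to $\Gamma$ and depends only on $z$ modulo $\Omega_pQ$.

The slopes of $\vartheta_p(z+a_i)-\vartheta_p(a_i)$ form an integral chain on $\Gamma$ with boundary $D_i(0)-D_i(z)$.
Its pairing with $c$ is $(\nu',z)$.
By \eqref{eq:period} this equals $\int_c\omega_i(c_\varphi)$, where $\varphi=\Omega_p^{-1}z$.
Hence
\begin{align}
[D_i(z)-D_i(0)]=-\omega_i(c_\varphi).\label{eq:riemann}
\end{align}
So the map in the theorem is $z\mapsto-c_\varphi$, which is an isomorphism by lemma \ref{lem:cycles}.

Let $\gamma_0$ be the path from the midpoint of the upper bar through $(p,v/2)$ to $\infty$, and put $\gamma=\sum_ww\gamma_0\otimes w\alpha_*$.
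The terms of $\partial\gamma$ at the midpoints cancel in pairs $w,ws_*$.
So $\partial\gamma=\sum_iE_i\otimes\alpha_i$.
For $y_{k-1}<y<y_k$, an arm contributes $-\nu_k/k$ to $(\alpha_*,\pi_y\nu^\circ)$.
Therefore
\begin{align*}
\frac{\langle\gamma,c_\nu\rangle}{|W_0|}=-\alpha_*(p)\nu_*+\int_0^{\bar y}(\alpha_*,\pi_y\nu^\circ)\,dy
=-\sum_{i=1}^r\alpha_i(p)\,\omega_i(\nu)=-(p,\nu).
\end{align*}
The projection of $\gamma$ to $H_1(\Gamma,V)$ is invariant, so it equals $-c_{\Omega_p^{-1}p}$.
Comparing with \eqref{eq:riemann}, we obtain $[D_i(z+p)-D_i(z)]=[E_i]$.
By theorem \ref{thm:main}, $z\mapsto z+p$ is the time evolution.
\end{proof}

\subsection{Types $B$, $C$, $F$ and $G$}
The systems $B_r$, $C_r$, $F_4$ and $G_2$ are obtained from $D_{r+1}$, $A_{2r-1}$, $E_6$ and $D_4$ by restricting the roots to the fixed space of a diagram automorphism.
Their coroots are the orbit sums of coroots, and their coroot lattice is the fixed lattice.
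For a fixed vector $p$, the operator $\Omega_p$ of the folded system is therefore the restriction of that of the unfolded one.
So a regular level set of the folded lattice is the identity component of the fixed locus in the Jacobian or Prym variety above.
Time evolution adds the same divisors.

\section{Conclusion}
For every affine type and positive coupling, we have found all solutions of the ultradiscrete periodic Toda lattice \eqref{eq:toda} and linearized it on the whole phase space.
On each regular level set, time evolution is the addition of explicit divisors on an explicit tropical curve.
For the UD-pTL this recovers the linearization of \cite{IT09b,Nobe14} and extends it to singular spectral curves.

Our results address the problem of \cite{Nobe14} for Toda lattices; we have not related these lattices to the automata built from crystals of other types.
In types $D$ and $E$ the intersections are taken with a theta divisor, and we have not constructed analogues of the auxiliary plane curves of \cite{Nobe14}.
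The case $L\le0$ of (R) also lies outside our method, because a node with $Y_k>0$ need not exist.

\appendix
\section{An example of type $G_2$}\label{sec:example}
Let $\alpha_1$ be the long simple root of $G_2$, and let $\ell=(L,0,0)$.
Then $d^\vee=(1,2,1)$ and
\begin{align*}
B_0=T_1-L,\qquad B_1=T_0+3T_2,\qquad B_2=T_1 .
\end{align*}
For dominant $p$ put $a=\alpha_1(p)$, $b=\alpha_2(p)$ and $v=L+4a+6b$.
Summing over the six positive roots gives
\begin{align*}
\bigl((\alpha_i^\vee,\Omega_p\alpha_j^\vee)\bigr)_{i,j}=\begin{pmatrix}2v+2a&-3v\\-3v&6v+12b\end{pmatrix},\qquad
\bigl((\alpha_i^\vee,p)\bigr)_i=\begin{pmatrix}a\\3b\end{pmatrix}.
\end{align*}
For $L=2$ and $a=b=1$ we find $\Omega_p^{-1}p=\frac8{37}\alpha_1^\vee+\frac{19}{148}\alpha_2^\vee$.
By theorem \ref{thm:main}, every state in this level set has fundamental period $148$.

Next take $L=1$ and $\xi(t)=t\,(0,2,1)$.
Its momentum $p=\theta^\vee$ is singular, with $a=1$ and $b=0$.
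Since $\xi$ is a limit of free motions with all $Y_i>0$, we have $\Theta\xi\doteq\xi$.
Here $\Omega_p\theta^\vee=9\theta^\vee$, so the state must return after nine steps.
Indeed, \eqref{eq:toda} gives
\begin{align*}
\begin{array}{c|ccccccccccc}
t&0&1&2&3&4&5&6&7&8&9&10\\\hline
T_0&0&0&1&3&5&7&9&11&13&15&17\\
T_1&0&2&4&6&8&11&14&19&24&30&36\\
T_2&0&1&2&3&4&5&7&9&12&15&18
\end{array}
\end{align*}
and the pair $T(9)=T(0)+15d^\vee$, $T(10)=T(1)+17d^\vee$ is gauge equivalent to $(T(0),T(1))$.

\end{document}
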